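# The conical Radon transform over arbitrary convex cones and the stability of its inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conical Radon transform (CRT) that integrates a function over all translates of the boundary of a fixed convex cone in $\mathbb R^n$. Ambartsoumian and Latifi Jebelli inverted it for simplicial cones, using $n$ derivatives of the data. We give an inversion formula for every convex cone and every bounded weight. Our main result is that the inversion loses only finitely many derivatives for all convex cones if and only if $n\le 3$. In $\mathbb R^3$ the loss is bounded by an absolute constant, with no regularity assumption on the cone. The same bound holds for all positive weights, unless the cone is elliptic, in which case it can fail. For polyhedral cones in $\mathbb R^3$ the sharp loss is four derivatives. As an auxiliary result, we extend cone differentiation to all convex cones in $\mathbb R^3$.

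## 1 Introduction

A conical Radon transform assigns to a function its integrals over a family of conical surfaces. When the family consists of the translates of one cone, the data and the unknown depend on the same number of variables. In the plane these surfaces are pairs of rays, and the operator is called the V-line transform (VLT).

The VLT with vertices inside the object models single scattering tomography. It was inverted in [7, 9, 12]. Its extension to unions of several rays, the star transform, is studied in [2, 3, 17]. Cones also appear in Compton camera imaging. There the axis and the opening vary, which leads to a different problem; see [16] for recent results.

In higher dimensions two families of cones have been treated. Circular cones were inverted in [9, 14], and the corresponding range was described in [4]. Ambartsoumian and Latifi Jebelli [1] treated polyhedral cones with exactly $n$ faces in $\mathbb R^n$. They integrate the data along a ray to obtain integrals over solid cones, and then apply $n$ directional derivatives (their Cone Differentiation Theorem). In both families the Laplace transform of the cone is elementary, and the reconstruction loses finitely many derivatives. We are not aware of an earlier inversion or stability theorem for a general convex cone.

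In this article the cone is an arbitrary pointed convex cone. We prove the following.

- The CRT with any nonzero bounded weight is injective on $L^1(\mathbb R^n)$. It has an explicit inverse on compactly supported $L^2$ functions (Theorem 2).
- **The ordinary CRT is stably invertible for every convex cone in $\mathbb R^n$ if and only if $n\le3$.** In $\mathbb R^3$, 26 derivatives of the data always suffice (Theorem 3). For each $n\ge4$ there is a smooth, strictly convex cone for which no number of derivatives suffices (Theorem 5).
- In $\mathbb R^3$, the elliptic cones are exactly those for which a positive weight can destroy stability (Theorems 3 and 5).
- The formulas of [1] extend to polyhedral cones with any number of faces. In $\mathbb R^3$ four derivatives suffice for all such cones, and four is sharp (Theorem 4).

Theorems 3 and 5 are the main results. We do not claim that 26 is optimal.

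Section 2 sets the notation and extends cone differentiation in $\mathbb R^3$. Section 3 contains the inversion formulas and stability estimates. Section 4 constructs the unstable examples. Sections 5 and 6 contain remarks and a summary.

## 2 Cone Integration and Differentiation

### 2.1 Cones, Weights and Symbols

Throughout, $n\ge2$ and $C\subset\mathbb R^n$ is a closed convex cone with nonempty interior that contains no line. Choose orthonormal coordinates so that $x_1>0$ on $C\setminus\{0\}$. Let $K=C\cap\{x_1=1\}$, and let $\Gamma$ be the relative boundary of $K$. A cone in $\mathbb R^3$ is *elliptic* if $\Gamma$ is an ellipse. The letters $A$ and $c$ denote positive constants that may change from line to line.

**Definition 1.** A *weight* is a bounded measurable real function $w$ on $\partial C$, homogeneous of degree zero and not zero almost everywhere. The weighted CRT is
$$T_wf(x)=\int_{\partial C}f(x+y)\,w(y)\,dS(y).$$
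The ordinary CRT is $T=T_1$.

The area of $\partial C$ in unit balls is uniformly bounded. Hence $T_wf$ is uniformly locally integrable for $f\in L^1$. For the same reason, $T_w$ is continuous from the Schwartz space to each of the norms
$$\|g\|_{C^s}=\max_{|\beta|\le s}\sup_{\mathbb R^n}|\partial^\beta g|.$$

**Definition 2.** $T_w$ is *stable of order $s$* if for every compact $B$ there is $A$ such that
$$\|f\|_{L^2}\le A\|T_wf\|_{C^s}\qquad\text{for all } f\in C_c^\infty \text{ supported in } B.$$
It is *locally stable of order $s$* if the right side can be replaced by $A\|T_wf\|_{H^s(\Omega)}$ for a bounded open set $\Omega$ depending on $B$.

Local stability implies stability of the same order.

Let $\mathcal T=\{\zeta\in\mathbb C^n:\operatorname{Re}\zeta\cdot x>0\text{ on }K\}$, where the product is bilinear. The *symbol* of $T_w$ is
$$m(\zeta)=\int_{\partial C}e^{-\zeta\cdot y}w\,dS=(n-2)!\int_\Gamma\frac{d\mu(x)}{(\zeta\cdot x)^{n-1}},\qquad\zeta\in\mathcal T.\tag{1}$$
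Here $\mu$ is the area measure of $\Gamma$ multiplied by $wJ$, where $J(x)\in[1,A]$ is the distance from the origin to the affine tangent space of $\Gamma$ at $x$. The symbol is holomorphic, homogeneous of degree $1-n$, and not identically zero.

Put $\mathcal Lg(\zeta)=\int g(x)e^{\zeta\cdot x}dx$ and $\hat g(\eta)=\mathcal Lg(-i\eta)$. For compactly supported $f\in L^1$, Fubini's theorem gives
$$\mathcal L(T_wf)=m\,\mathcal Lf\qquad\text{on }\mathcal T.\tag{2}$$

Real zeros of the symbol obstruct stability in the following way.

**Lemma 1.** *Suppose that $m_0(\eta)=\lim_{\epsilon\downarrow0}m(\epsilon e_1+i\eta)$ exists in $C^\infty$ near a real point $\eta_0\ne0$. Suppose also that its derivatives of order less than $N$ vanish at $\eta_0$. If $\psi\in C_c^\infty$ and $f_R=\psi e^{-iR\eta_0\cdot x}$, then*
$$\|T_wf_R\|_{C^s}=O(R^{s+1-n-N})\qquad(R\to\infty).$$

**Proof.** Write $\psi=\psi_1+\psi_2$ with $\hat\psi_1=\chi(\cdot/\sqrt R)\hat\psi$, where $\chi$ is a cutoff in the unit ball equal to 1 near 0. Then $\psi_2$ is $O(R^{-\infty})$ in the Schwartz space, so its contribution is negligible. The contribution of $\psi_1$ is
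$$(2\pi)^{-n}\int\hat\psi_1(R\eta_0-\eta)\,m_0(\eta)\,e^{-i\eta\cdot x}d\eta.$$
On the support of the integrand $|\eta|\le AR$, and homogeneity gives $|m_0(\eta)|\le AR^{1-n-N}|\eta-R\eta_0|^N$. Differentiating under the integral proves the claim. ∎

### 2.2 Cone Differentiation in $\mathbb R^3$

For a simplicial cone, the distribution $G$ below is the product of directional derivatives used in [1].

**Theorem 1 (Cone Differentiation).** *Let $n=3$ and $F(x)=\int_Cf(x+y)\,dy$. There is a distribution $G$ supported in $C$ such that*
$$f(x)=\langle G,F(x+\cdot)\rangle\qquad\text{for all }f\in C_c^\infty.$$
*For every compact $B$ there is a bounded open $\Omega$ such that $\|f\|_{L^2}\le A\|F\|_{H^4(\Omega)}$ when $\operatorname{supp}f\subset B$.*

*The same statements hold with $T_wf$ in place of $F$ if $w=\nu\cdot\alpha$, where $\nu$ is the inner unit normal and $\alpha\in\operatorname{int}C$.*

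The last part covers the ordinary CRT whenever all tangent planes make the same angle with $\alpha$. Circular cones and regular pyramids are examples.

**Proof.** Put $\varphi(\zeta)=\int_Ce^{-\zeta\cdot y}dy$. Let $\xi\in\mathcal T$ and $\eta$ be real, and let $X$ be uniformly distributed on $C\cap\{\xi\cdot x=1\}$. Integration along rays gives
$$\varphi(\xi+i\eta)=\varphi(\xi)\,\mathbb E(1+i\eta\cdot X)^{-3}.$$

Let $[a,b]$ be the range of $\eta\cdot X$. If $a<b$, the density of $\eta\cdot X$ is proportional to a chord length, so it is concave on $[a,b]$. It is therefore an average of the triangular densities with support $[a,b]$ and peak $t\in[a,b]$. Against such a density, $(1+iu)^{-3}$ has integral $[(1+ia)(1+ib)(1+it)]^{-1}$. Thus, for some probability measure $\varpi$ on $[a,b]$,
$$\varphi(\xi+i\eta)=\frac{\varphi(\xi)}{(1+ia)(1+ib)}\int\frac{d\varpi(t)}{1+it}.$$
This is also true when $a=b$. Taking the real part of the last integral yields
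$$|\varphi(\xi+i\eta)|\ge\varphi(\xi)\bigl(1+\max(a^2,b^2)\bigr)^{-2}.\tag{3}$$

On $e_1+\mathcal T$ we have $|a|,|b|\le A|\eta|$ and $\varphi(\xi)\ge c|\xi|^{-3}$. So $1/\varphi$ is holomorphic and polynomially bounded there. By the Paley–Wiener theorem for cones [10, §7.4], it is the Laplace transform of a distribution $G$ supported in $C$. Then $G*1_C=\delta$, which is the inversion formula.

Take $\xi=e_1$ in (3). By Plancherel's theorem, the map $g\mapsto\langle G,g(x+\cdot)\rangle$ is bounded from the norm $\|e^{x_1}g\|_{H^4}$ to the $L^2$ norm with weight $e^{x_1}$. Let $\chi\in C_c^\infty$ equal 1 near the compact set $(B+C)\cap(B-C)$. Since $F$ is supported in $B-C$, replacing $F$ by $\chi F$ does not change the formula on $B$. This proves the estimate.

Finally, for $w=\nu\cdot\alpha$ the divergence theorem gives $m=(\alpha\cdot\zeta)\varphi$. Since $|\alpha\cdot\zeta|\ge c$ on the closure of $e_1+\mathcal T$, the same proof applies. ∎

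## 3 Conical Radon Transforms

### 3.1 Inversion for an Arbitrary Cone

By dilation we may assume that a compactly supported $f$ lives in $Q=[-\pi,\pi]^n$. The zero set of $m$ has empty interior. So for each $k\in\mathbb Z^n$ we can choose a point
$$\zeta_k\in\mathcal T,\qquad|\zeta_k+ik|\le\frac1{10n},\qquad m(\zeta_k)\ne0.\tag{4}$$
Define an operator on $L^2(Q)$ by $\mathcal Mf=(2\pi)^{-n}\sum_k\mathcal Lf(\zeta_k)e^{ik\cdot x}$.

**Theorem 2 (Inversion).** *Let $n$, $C$ and $w$ be arbitrary.*

*(a) $T_w$ is injective on $L^1(\mathbb R^n)$.*

*(b) For every choice (4) we have $\|I-\mathcal M\|\le1/2$, and every $f\in L^2(Q)$ is given by*
$$f=\sum_{j\ge0}(I-\mathcal M)^j\left[(2\pi)^{-n}\sum_{k\in\mathbb Z^n}\frac{\mathcal L(T_wf)(\zeta_k)}{m(\zeta_k)}\,e^{ik\cdot x}\right].\tag{5}$$

For almost every small $\omega\in\mathcal T$ one may take $\zeta_k=\omega-ik$. Then $f$ is simply $e^{-\omega\cdot x}$ times the bracket in (5). Shifted Fourier series of this kind are a known device for constant coefficient equations [15]. The freedom to move each $\zeta_k$ separately will give stability.

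**Proof.** (a) Suppose that $T_wf=0$ and $f\ne0$. Then $\hat f$ has no zeros on some closed ball. By Wiener's lemma, every Schwartz function $\psi$ with spectrum in that ball equals $h*f$ for some $h\in L^1$. Hence $T_w\psi=h*T_wf=0$.

It follows that the Fourier transform of $w\,dS$ vanishes on an open set. This transform is the distributional boundary value of $m$. A holomorphic function on $\mathcal T$ with boundary value zero on an open set vanishes identically [10, Theorem 3.1.15], which is a contradiction.

(b) We use the argument of Duffin and Eachus [5]. With $\omega_k=\zeta_k+ik$,
$$\mathcal Lf(\zeta_k)-\hat f(k)=\sum_{\beta\ne0}\frac{\omega_k^\beta}{\beta!}\,\widehat{x^\beta f}(k).$$
Parseval's identity and the triangle inequality give $\|I-\mathcal M\|\le e^{\pi/10}-1<1/2$. By (2), the bracket in (5) equals $\mathcal Mf$, and the Neumann series finishes the proof. ∎

### 3.2 Stability in $\mathbb R^3$

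**Theorem 3 (Stability).** *Let $C$ be any cone in $\mathbb R^3$. Assume one of the following:*

*(i) $w\ge0$, and no nonzero quadratic form vanishes on $\operatorname{supp}\mu$;*

*(ii) $w\equiv1$.*

*Then $T_w$ is stable of order 26.*

Condition (i) holds whenever $w>0$ almost everywhere and $C$ is not elliptic, because a closed convex curve contained in a conic is an ellipse.

The theorem follows from a lower bound for the symbol near every real direction. This bound is a polynomial variant of Ehrenpreis's slow decrease condition [6].

**Lemma 2.** *Under (i) or (ii) there is $c>0$ with the following property. For every real unit vector $\eta$ and every $0<d<c$, some $\zeta$ satisfies*
$$|\zeta-i\eta|\le12d,\qquad\operatorname{Re}\zeta\cdot x\ge cd^9\ \text{ on }K,\qquad|m(\zeta)|\ge\frac{c\,d^6}{\log(1/d)}.$$

**Proof (of Theorem 3).** Assume that $\operatorname{supp}f\subset Q$. For large $R=|k|$, apply Lemma 2 with $\eta=-k/R$ and $d=1/(360R)$, and put $\zeta_k=R\zeta$. Then (4) holds, and
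$$|m(\zeta_k)|\ge\frac{cR^{-8}}{\log R},\qquad\operatorname{Re}\zeta_k\cdot y\ge cR^{-8}y_1\ \text{ on }C.$$
Choose the finitely many remaining $\zeta_k$ arbitrarily, subject to (4).

The function $T_wf$ is supported in $Q-\partial C$. The part of this set with $j\le -x_1\le j+1$ has volume at most $A(1+|j|)$. So the integral of $e^{\operatorname{Re}\zeta_k\cdot x}$ over $Q-\partial C$ is at most $AR^{16}$. Some coordinate of $\zeta_k$ has modulus at least $cR$. Integrating by parts 26 times in that variable gives
$$|\mathcal Lf(\zeta_k)|=\frac{|\mathcal L(T_wf)(\zeta_k)|}{|m(\zeta_k)|}\le AR^{-2}\log R\;\|T_wf\|_{C^{26}}.$$
The right side is square summable over $\mathbb Z^3$, and $\|f\|_{L^2}\le2\|\mathcal Mf\|_{L^2}$. ∎

The proof of Lemma 2 borrows an idea from the theory of Gaussian quadrature: test a positive measure on the square of a polynomial that vanishes at the nodes. Here the nodes are the points where four lines meet $\Gamma$. There are at most eight of them, while cubic forms have ten coefficients.

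**Proof (of Lemma 2, case (i)).** All constants are independent of $\eta$ and $d$.

*Step 1: a supply of cubics.* Let $Z$ be the space of real cubic forms vanishing on $\operatorname{supp}\mu$. We claim that $\dim Z\le1$.

Otherwise take two independent elements of $Z$. Their greatest common divisor $g_0$ has degree at most two. Away from $g_0=0$ they have only finitely many common zeros in the plane $x_1=1$. Since $\mu$ has no atoms, $g_0$ vanishes on $\operatorname{supp}\mu$. Multiplying $g_0$ by a power of $x_1$ contradicts (i).

Fix an inner product on the cubic forms. By compactness,
$$\int_\Gamma g^2\,d\mu\ge c_0>0\qquad\text{for all }g\perp Z\text{ with }\|g\|=1.\tag{6}$$
Such a $g$ can be made to vanish at any eight given points, since this imposes at most nine linear conditions in total.

*Step 2: four thin strips.* Put $\ell(x)=\eta\cdot x$ and $\epsilon=\vartheta d^9$, where the small constant $\vartheta$ will be fixed in Step 3. For real $a$, let
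$$\Gamma_a=\{x\in\Gamma:|\ell(x)+a|\le20\epsilon\}.$$
The integral of $\operatorname{length}(\Gamma_a)$ over $a$ equals $40\epsilon\operatorname{length}(\Gamma)$. Hence for $j=1,\dots,4$ there is $a_j\in[2jd,(2j+1)d]$ with $\operatorname{length}(\Gamma_{a_j})\le A\epsilon/d$.

By convexity, $\Gamma$ is the union of two arcs on which $\ell$ is monotone. So each $\Gamma_{a_j}$ is a union of at most two arcs. Pick a point on each of these arcs, and take $g$ as in (6) vanishing at all the chosen points. For $\Gamma^*=\bigcup_j\Gamma_{a_j}$ we obtain
$$\mu(\Gamma^*)\le A\epsilon/d,\qquad|g|\le A\epsilon/d\ \text{ on }\Gamma^*.\tag{7}$$

*Step 3: an almost positive integral.* Put $z_j=\epsilon+ia_j$ and
$$D(x)=\prod_{j=1}^4(z_j+i\ell(x))^2,\qquad\mathcal J=\int_\Gamma\frac{g^2}{D}\,d\mu.$$

Outside $\Gamma^*$, each $z_j+i\ell$ has argument within $1/20$ of $\pm\pi/2$. There $|\arg D|\le2/5$ and $|D|\le A$, so $\operatorname{Re}(1/D)\ge c_1>0$.

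On $\Gamma^*$ we have $|D|\ge\epsilon^2(d/2)^6$, because the $a_j$ are $d$-separated. Thus (6) and (7) give
$$\operatorname{Re}\mathcal J\ge c_0c_1-A(\epsilon/d)^3\epsilon^{-2}d^{-6}=c_0c_1-A\vartheta.$$
Fix $\vartheta$ so that $|\mathcal J|\ge c_0c_1/2$.

*Step 4: bounding the integral by the symbol.* Let $m^*$ be the maximum of $|m|$ on the set
$$\{\zeta:\ |\zeta-i\eta|\le12d,\ \ \operatorname{Re}\zeta\cdot x\ge\epsilon/2\text{ on }K\}.$$
For $\operatorname{Re}z>0$ define $\Phi(z)=\int_\Gamma g^2(z+i\ell)^{-1}d\mu$. Then $-\mathcal J$ is the divided difference of $\Phi$ at the eight nodes $z_1,z_1,\dots,z_4,z_4$. Differentiating (1) shows that
$$\Phi^{(7)}(z)=-\bigl[g(\partial_\zeta)^2m\bigr](ze_1+i\eta).$$
Cauchy's estimates on balls of radius $c\operatorname{Re}z$ now give
$$|\Phi^{(7)}(z)|\le Am^*(\operatorname{Re}z)^{-6}\qquad\text{for }\epsilon\le\operatorname{Re}z\le d,\quad0\le\operatorname{Im}z\le9d.$$

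Let $\Psi$ be $\Phi$ minus its Taylor polynomial of degree six at $z=d$. On the segment $z=z_j+t(d-z_j)$, $0\le t\le1$, we have $\operatorname{Re}z\ge\max(\epsilon,td)$. The integral form of the Taylor remainder therefore gives
$$|\Psi(z_j)|\le Am^*d,\qquad|\Psi'(z_j)|\le Am^*\int_0^1\frac{(td)^5\,d}{\max(\epsilon,td)^6}\,dt\le Am^*\log\frac1d.$$
The divided difference annihilates polynomials of degree six. Hence
$$|\mathcal J|=\left|\sum_{j=1}^4\left(\frac{\Psi(z)}{\prod_{l\ne j}(z-z_l)^2}\right)'\bigg|_{z=z_j}\right|\le Am^*d^{-6}\log\frac1d.$$
Comparison with Step 3 proves the lemma in case (i). ∎

**Proof (of Lemma 2, case (ii)).** Only elliptic cones remain. In suitable orthonormal coordinates $\Gamma$ is parametrized by $x(\theta)=(1,a\cos\theta,b\sin\theta)$. Put $\zeta=de_1+i\eta$.

If $a=b$, then $m$ is a multiple of $\zeta_1\varphi$, and (3) gives $|m(\zeta)|\ge cd^2$.

Let $a\ne b$. Then $d\mu=W\,d\theta$, where
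$$W^2=\alpha^2\cos^2\theta+\beta^2\sin^2\theta,\qquad\alpha^2=b^2(1+a^2)\ne\beta^2=a^2(1+b^2).$$
Let $W_k$ be the Fourier coefficients of $W$, and set
$$\Theta(p)=\sum_{l\ge0}(l+1)(l+2)(l+3)W_{l+2}\,p^l.$$
Since $W$ is analytic, $\Theta$ is holomorphic near the closed unit disc. The identity $W''+W=\alpha^2\beta^2W^{-3}$ gives
$$2\operatorname{Im}\bigl(e^{2i\theta}\Theta(e^{i\theta})\bigr)=W'''+W'=3\alpha^2\beta^2(\alpha^2-\beta^2)W^{-5}\sin\theta\cos\theta.$$
The right side has only simple zeros, so $\Theta$ has no multiple zero on the unit circle. Consequently there is $\rho\in(0,1)$ such that
$$|\Theta(p)|\ge c(1-|p|)\qquad\text{for }\rho\le|p|<1.$$

The trigonometric polynomial $\zeta\cdot x(\theta)$ has positive real part, so its winding number is zero. It therefore factors as
$$\zeta\cdot x(\theta)=\kappa\,(1-pe^{-i\theta})(1-qe^{i\theta}),\qquad|p|,|q|<1.$$
Here $|\kappa|$ lies between $\frac14\max_\Gamma|\zeta\cdot x|$ and $\max_\Gamma|\zeta\cdot x|$, so $c\le|\kappa|\le A$.

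If $|p|,|q|<\rho$, then $|\zeta\cdot x|\ge c$ on $\Gamma$. For small $d$ this gives $\operatorname{Re}(\zeta\cdot x)^{-2}\le-c$, and hence $|m(\zeta)|\ge c$.

Otherwise we may assume that $|p|\ge\rho$, by the symmetry $\theta\mapsto-\theta$. Evaluating at $e^{i\theta}=p/|p|$ shows that $1-|p|\ge cd$. The trigonometric polynomial $e^{-2i\theta}(1-qe^{i\theta})^4$ has degree two. It therefore equals $\Pi(x(\theta))$ for a complex quadratic form $\Pi$ with bounded coefficients. By (1),
$$\Pi(\partial)m(\zeta)=6\kappa^{-4}\int_0^{2\pi}\frac{e^{-2i\theta}\,W\,d\theta}{(1-pe^{-i\theta})^4}=2\pi\kappa^{-4}\Theta(p).$$
This has modulus at least $cd$. By Cauchy's estimates, $|m|\ge cd^3$ at some point of a ball of radius $cd$ about $\zeta$. That point has the required properties. ∎

### 3.3 Polyhedral Cones

Let $C$ be polyhedral with unit edge vectors $u_1,\dots,u_r$, and let $w$ be constant on each facet. Triangulate the facets, without new edges, into simplicial cones $\sigma$. Let $v_\sigma$ be the $(n-1)$-dimensional volume of the parallelepiped spanned by the edges of $\sigma$. Then
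$$m(\zeta)=\sum_\sigma\frac{w_\sigma v_\sigma}{\prod_{u_j\in\sigma}u_j\cdot\zeta}=\frac{P(\zeta)}{L(\zeta)},\qquad L(\zeta)=\prod_{j=1}^ru_j\cdot\zeta,$$
where $P$ is a nonzero real form of degree $r-n+1$.

**Theorem 4.** *(a) For $f\in L^1$ we have $P(-\partial)f=L(-\partial)T_wf$. If $f$ has compact support and $E$ is any fundamental solution of $P(-\partial)$, then*
$$f=E*L(-\partial)T_wf.$$

*(b) Define Schwartz functions by*
$$\hat E_{t,\epsilon}(\eta)=\frac{L(-i\eta)P(i\eta)}{P(\eta)^2+\epsilon}\,e^{-t|\eta|^2}.$$
*Then $f=\lim_{t\downarrow0}\lim_{\epsilon\downarrow0}E_{t,\epsilon}*T_wf$ at every Lebesgue point of $f\in L^1$.*

*(c) $T_w$ is locally stable of order $r$. If $n=3$ and $w>0$, it is locally stable of order 4, whatever the number of edges. In both cases $\Omega$ may be any bounded open set containing $B$.*

*(d) For the cone over a square, $T$ is not stable of any order less than 4.*

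When $r=n$, the form $P$ is linear and $E$ is an integration along a ray. Part (a) then becomes the formula of [1]. In general $P(-\partial)$ plays the role of the dual differential operator of [3].

**Proof.** The identity in (a) follows from (2) for test functions, and by density for $f\in L^1$.

By (a), the Fourier transform of $E_{t,\epsilon}*T_wf$ is $P^2(P^2+\epsilon)^{-1}e^{-t|\eta|^2}\hat f$. As $\epsilon\downarrow0$ it converges in $L^1$ to the transform of a Gauss–Weierstrass mean of $f$. These means converge at Lebesgue points, which proves (b).

For (c), put $\tilde P=(\sum_\beta|\partial^\beta P|^2)^{1/2}$ and $\|g\|_k=\|k\hat g\|_{L^2}$. Here $k$ is a positive function with $k(\eta+\eta')\le(1+A|\eta'|)^Nk(\eta)$ for some $N$. We use two standard facts [11, Theorems 10.1.15 and 10.3.2]:

- Multiplication by a test function is bounded in $\|\cdot\|_k$.
- $\|f\|_{k\tilde P}\le A\|P(-\partial)f\|_k$ for $f$ supported in a fixed compact set.

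Since $\tilde P\ge c$, taking $k=1$ and using (a) gives local stability of order $r$.

Now let $n=3$ and $w>0$, and regard $m$ as a rational function. Let $\xi$ be a real unit vector with $L(\xi)\ne0$. If $\xi\cdot x$ has no zero on $\Gamma$, then $m(\xi)\ge c$ by (1).

Otherwise the line $\xi\cdot x=0$ crosses exactly two sides of $\Gamma$. Let $\nu,\nu'$ be the inner unit normals of the corresponding facets. The term of $m$ belonging to a facet is annihilated by differentiation along its normal. So, if $\Gamma'$ is the nonempty union of the other sides,
$$\partial_\nu\partial_{\nu'}m(\xi)=6\int_{\Gamma'}\frac{(\nu\cdot x)(\nu'\cdot x)}{(\xi\cdot x)^4}\,d\mu\ge c.$$
The constant is uniform because there are finitely many pairs of sides.

Put $\lambda(\eta)=\prod_j(1+|u_j\cdot\eta|)$. Given a large real $\eta$, choose a real $\eta'$ with $|\eta'-\eta|\le1$ and $|u_j\cdot\eta'|\ge c$ for all $j$. On a complex ball of small fixed radius about $\eta'$ we have $|L|\ge c\lambda(\eta)$ and $|P|\le A\tilde P(\eta)$. By homogeneity, the two bounds above and Cauchy's estimates, $|m|\ge c|\eta|^{-4}$ somewhere in that ball. Hence
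$$k\tilde P\ge c\qquad\text{for }k=(1+|\eta|)^4/\lambda(\eta).$$
Choose $\chi,\chi_1\in C_c^\infty(\Omega)$ with $\chi=1$ on $B$ and $\chi_1=1$ near $\operatorname{supp}\chi$. Then
$$\|f\|_{L^2}\le A\|P(-\partial)f\|_k=A\|\chi L(-\partial)(\chi_1T_wf)\|_k\le A\|\chi_1T_wf\|_{H^4}.$$

For (d), the cone with edges along $(1,\pm1,0)$ and $(1,0,\pm1)$ has symbol
$$m(\zeta)=\frac{c\,\zeta_1^2}{(\zeta_1^2-\zeta_2^2)(\zeta_1^2-\zeta_3^2)}.$$
Apply Lemma 1 with $\eta_0=(0,1,1)$ and $N=2$. It gives $\|Tf_R\|_{C^s}=O(R^{s-4})$, while $\|f_R\|_{L^2}$ is constant. ∎

## 4 Instability in Higher Dimensions and for Elliptic Cones

We now show that neither the dimension nor the exceptional role of conics in Theorem 3 is an artifact of the proof.

**Theorem 5 (Instability).** *(a) For each $n\ge4$ there is a cone in $\mathbb R^n$, with $\Gamma$ smooth and positively curved, for which $T$ is not stable of any order.*

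*(b) For each elliptic cone in $\mathbb R^3$ and each $\delta>0$, there is a smooth weight with $|w-1|<\delta$ for which $T_w$ is not stable of any order.*

*In both cases, every estimate $\|f\|_{L^2}\le A\|T_wf\|_{C^s}^{\vartheta}\|f\|_{C^l}^{1-\vartheta}$ with $0<\vartheta\le1$ fails on functions supported in a fixed ball.*

Every planar cone is polyhedral, so Theorems 3, 4 and 5 combine as follows.

**Corollary 1.** *The ordinary CRT is stable of finite order for every cone in $\mathbb R^n$ if and only if $n\le3$. For a cone in $\mathbb R^3$, all positive weights give transforms that are stable of finite order if and only if the cone is not elliptic.*

**Proof (of Theorem 5).** Write points of $\Gamma$ as $(1,\tau,y)$ with $y\in\mathbb R^{n-2}$. Suppose that $\Gamma$ and $w$ are smooth, and that $\Gamma$ is transversal to $\{\tau=0\}$. For $\eta$ near $e_2$, the function $\eta\cdot x$ has no critical point on its zero set in $\Gamma$. So the boundary value
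$$m_0(\eta)=(n-2)!\,i^{1-n}\int_\Gamma(\eta\cdot x-i0)^{1-n}d\mu$$
exists in $C^\infty$. Each of its derivatives at $e_2$ is a multiple of one of the numbers
$$I_{j,\gamma}=\int_\Gamma y^\gamma(\tau-i0)^{1-n-j}d\mu,\qquad|\gamma|\le j.$$

If all $I_{j,\gamma}$ vanish, Lemma 1 gives $\|T_wf_R\|_{C^s}=O(R^{-\infty})$ for every $s$. At the same time $\|f_R\|_{L^2}$ is constant and $\|f_R\|_{C^l}=O(R^l)$. It is therefore enough to make all $I_{j,\gamma}$ vanish.

**(a)** Start with the sphere $(\tau-\frac12)^2+|y|^2=1$, and write $y=(y_1,v)$ with $v\in\mathbb R^{n-3}$. Near $(\tau,v)=(0,0)$ its upper half is a graph $y_1=h(\tau,v)$ with $h_\tau\ne0$. After a $C^\infty$-small local modification we may assume that
$$h(0,v)=\sqrt{3/4-|v|^2}+\delta e^{v_1}$$
on a small ball $V$ about 0, with $\delta>0$. This function is not algebraic. Hence, with $y(v)=(h(0,v),v)$,
$$\text{no nonzero polynomial vanishes on }\{y(v):v\in V\}.\tag{8}$$
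On the graph $d\mu=W\,d\tau\,dv$, where
$$W^2=1+h_\tau^2+|h_v|^2+(h-\tau h_\tau-v\cdot h_v)^2.$$
At $\tau=0$, the derivative of $W$ with respect to $h_\tau$ is $b(v)=h_\tau/W\ne0$.

Let $\mathcal U$ be the space of real $U(t,v)\in C_c^\infty((-1,1)\times V)$ with $U=U_t=0$ at $t=0$. Define
$$\Lambda_{j,\gamma}(U)=\iint y(v)^\gamma\,b(v)\,U_t(t,v)\,(t-i0)^{1-n-j}\,dt\,dv.$$

*Claim.* For each $N$, the real-linear map $\Lambda=(\Lambda_{j,\gamma})_{|\gamma|\le j\le N}$ takes every prescribed tuple of complex values on $\mathcal U$.

Suppose that $\operatorname{Re}\sum c_{j,\gamma}\Lambda_{j,\gamma}=0$ on $\mathcal U$, and put $p_j(v)=\sum_\gamma c_{j,\gamma}y(v)^\gamma$. Test on products of a function of $t$ and a function of $v$, and integrate by parts. For each $v\in V$ we find that
$$\operatorname{Re}\sum_{j\le N}(n+j-1)\,p_j(v)\,(t-i0)^{-n-j}$$
annihilates all real test functions on $(-1,1)$ that vanish with their first derivative at 0.

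Test functions supported away from 0 give $\operatorname{Re}p_j=0$. The imaginary part of $(t-i0)^{-n-j}$ is a nonzero multiple of the derivative of the Dirac measure of order $n+j-1\ge3$. Hence also $\operatorname{Im}p_j=0$. By (8) all $c_{j,\gamma}$ vanish, which proves the claim.

We now modify $h$ successively for $N=0,1,2,\dots$. Assume that $I_{j,\gamma}=0$ for all $j<N$. Choose a finite-dimensional subspace $\mathcal U_N\subset\mathcal U$ on which $\Lambda$ is bijective. For $U$ in its unit ball, replace $h$ by $h+u$, where
$$u(\tau,v)=\epsilon^{\,n+N-3/2}\,U(\tau/\epsilon,v).$$
This leaves $y(v)$ and $b(v)$ unchanged.

In the variables $t=\tau/\epsilon$ and $v$, Taylor's formula shows that the increment of $y^\gamma W$ is
$$\epsilon^{\,n+N-5/2}\bigl(y(v)^\gamma b(v)U_t+O(\epsilon)\bigr).$$
The error is supported in $\operatorname{supp}U$, and its bound holds in every $C^l$ norm, uniformly in $U$. By the homogeneity of $(t-i0)^{1-n-j}$, the new value of $I_{j,\gamma}$ is
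$$I_{j,\gamma}+\epsilon^{\,N-j-1/2}\bigl(\Lambda_{j,\gamma}(U)+O(\epsilon)\bigr).\tag{9}$$

The old values vanish for $j<N$. So the vanishing of (9) for all $j\le N$ is an equation of the form $\Lambda(U)=O(\epsilon^{1/2})$, with right side continuous in $U$. For small $\epsilon$, Brouwer's theorem gives a solution in the unit ball of $\mathcal U_N$. Moreover,
$$\|u\|_{C^{N+2}}\le A\epsilon^{\,n-7/2}\to0\qquad\text{as }\epsilon\to0.$$

We can thus make the $N$-th correction smaller than $2^{-N}\delta$ in $C^{N+2}$. The corrections are then summable in $C^\infty$. For small $\delta$ the limiting hypersurface is $C^2$-close to the sphere, so it is positively curved and bounds a convex body. Each $I_{j,\gamma}$ is continuous in the $C^\infty$ topology, so all of them vanish in the limit.

**(b)** Take coordinates in which $\Gamma$ is $\tau^2/a^2+y^2/b^2=1$. For $2\le\gamma\le j$,
$$I_{j,\gamma}=b^2I_{j,\gamma-2}-(b/a)^2I_{j-2,\gamma-2}.$$
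So it suffices to treat $\gamma\le\min(j,1)$.

Start with $w=1$. At step $N$, add $\epsilon^{N+1/2}U_\pm(\tau/\epsilon)$ to $w$ near the two points $(\tau,y)=(0,\pm b)$, where $U_\pm\in C_c^\infty(-1,1)$. Then (9) holds with
$$\Lambda_{j,\gamma}=c\,b^\gamma\int\bigl(U_++(-1)^\gamma U_-\bigr)(t-i0)^{-2-j}dt.$$
The functions $U_++U_-$ and $U_+-U_-$ can be chosen independently, so the argument of the Claim shows that $\Lambda$ is onto. The correction is $O(\epsilon^{1/2})$ in $C^N$. The same iteration therefore produces a smooth weight, uniformly as close to 1 as we wish, for which all $I_{j,\gamma}$ vanish. ∎

## 5 Additional Remarks

1. **Role of the dimension.** In $\mathbb R^3$ a transversal plane meets $\Gamma$ in two points, and a polynomial of fixed degree can vanish on several such sections. For $n\ge4$ the section has positive dimension and can satisfy (8). This difference separates Theorem 3 from Theorem 5(a).

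2. **Adjoints of polygons.** For polyhedral cones, the absence of zeros in (3) amounts to the hyperbolicity of the adjoint of a convex polygon, proved by Kohn et al. [13, Theorem 3.8]. Their Example 3.12 shows that this property fails for some polyhedral cones in $\mathbb R^4$. Our use of the concavity of chord lengths parallels the treatment of low dimensions in the Busemann–Petty problem [8].

3. **What remains open.** The least order that works for the ordinary CRT on all cones in $\mathbb R^3$ lies between 4 and 26. We have not determined it. Theorem 3 also uses data from all vertices. We have shown that a bounded set of vertices suffices for stability only in the cases covered by Theorems 1 and 4.

## 6 Summary

The inversion of the conical Radon transform extends from simplicial cones to all pointed convex cones and all nonzero bounded weights. The finite loss of derivatives seen in the simplicial formula persists for every convex cone exactly in dimensions two and three. In dimension three it persists for all positive weights, except on elliptic cones. For polyhedral cones in $\mathbb R^3$ the sharp uniform loss is four derivatives.
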